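\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sn}{\sqrt{n}}
\newcommand{\veps}{\varepsilon}

\title{Binary perceptron: the sharp threshold for the wide web\\ at large margin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbe, Li and Sly proved that at small constraint density the binary perceptron has a \emph{wide web}, a connected cluster of solutions of nearly maximal diameter, and they asked at which density it disappears. We determine this density to first order for the asymmetric perceptron as the margin $\kappa\to-\infty$ and for the symmetric perceptron as $\kappa\to+\infty$. It equals $(1+o(1))\log|\kappa|/(\cE\kappa^2p_\kappa)$, where $p_\kappa$ is the probability of violating one constraint and $\cE$ is the value of a one-dimensional Brownian control problem. Below this density the wide web exists, and a polynomial time algorithm finds a solution in it. Above it, every cluster has diameter $O(n/\log|\kappa|)$. The upper bound applies to all paths of solutions, whatever their length and shape.
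\end{abstract}

\section{Introduction}
Let $G$ be an $m\times n$ matrix of independent uniform signs with rows $G_1,\dots,G_m$, where $m=\lfloor\alpha n\rfloor$ and $n\to\infty$. The asymmetric binary perceptron (ABP) with margin $\kappa\in\bR$ and the symmetric binary perceptron (SBP) of \cite{APZ} with margin $\kappa>0$ have the solution sets
\[
\{X\in\{\pm1\}^n:\langle G_r,X\rangle\ge\kappa\sn\ \ \forall r\}
\quad\text{and}\quad
\{X\in\{\pm1\}^n:|\langle G_r,X\rangle|\le\kappa\sn\ \ \forall r\}.
\]
Typical solutions of such models are isolated at every positive density \cite{PX,ALS21,GL}, and yet solutions can be found efficiently when $\alpha$ is small \cite{KR}. The explanation proposed in \cite{BILSZ} is that algorithms reach a rare connected region. Abbe, Li and Sly \cite{ALS22} proved that this region exists. For small $\alpha$ they constructed a cluster of diameter $n$ in the SBP and at least $(1-\veps)n$ in the ABP, together with an efficient algorithm that lands in it. They called it the wide web. They asked for its threshold, whether this is also the threshold for efficient algorithms, and whether the largest diameter jumps there.

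We study these questions at \emph{large margin}, meaning $\kappa\to-\infty$ in the ABP and $\kappa\to+\infty$ in the SBP. With $\Phi$ the standard normal distribution function, a given constraint is violated with limiting probability
\[
p_\kappa=\Phi(-|\kappa|)\ \text{ in the ABP},\qquad p_\kappa=2\Phi(-|\kappa|)\ \text{ in the SBP}.
\]
The capacity is $(1+o(1))\log2/p_\kappa$; see \cite{ALS21} for the SBP and \cite{LSZ} for the Gaussian ABP. The construction of \cite{ALS22} requires $\alpha=O(\kappa^{-2})$, which is exponentially smaller. For the problem of finding one solution of the Gaussian ABP, Li, Schramm and Zhou \cite{LSZ} reach densities of order $1/(\kappa^2p_\kappa)$, and they rule out stable algorithms at order $\log^2|\kappa|/(\kappa^2p_\kappa)$. To our knowledge, even the order of the wide web threshold was unknown in this regime.

We show that the threshold has order $\log|\kappa|/(\kappa^2p_\kappa)$ and identify the constant. To first order, the web can be reached efficiently whenever it exists, and at the threshold the largest diameter falls from $(1-o(1))n$ to $o(1)n$, where $o(1)$ refers to $|\kappa|\to\infty$.

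\subsection{The scale of the wide web}
We first describe the threshold heuristically. Measure the slack of a constraint in units of $\sn/|\kappa|$. At a typical point the small slacks have intensity $mp_\kappa e^z\,dz$. One flip moves each slack by $\pm N^{-1/2}$, where $N=n/(4\kappa^2)$. Under $tN$ random flips, the small slacks move like Brownian motions with drift $1/2$ run for time $t$. If only $O(N)$ flips are needed, each can be selected among about $n/N$ candidates, which pays for a relative entropy of $\log(n/N)$. Adding a drift $b_r$ to the $r$-th slack costs $\sum_rb_r^2/(2N)$ per flip. One is thus led to ask for the least mean square drift that makes all slacks nonnegative.

This picture does not give an upper bound, for two reasons. A path of solutions may be exponentially long and may undo its flips many times. It may also start at any of $2^n$ points, an entropy far larger than that of $O(N)$ flips. We overcome the first obstacle by compressing the path into a short stack of disjoint blocks of flips. We overcome the second by chaining many such stacks at logarithmically growing distances.

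\subsection{Related work and ideas}
Brownian control under a uniform $L^2$ bound on the drift was introduced for online vector balancing by Fiedler, Jackson, Lacker and Niles-Weed \cite{FJLN}, and was applied to the online ABP by Jo and Lee \cite{JL}. Our control problem is a version of theirs with an infinite initial measure. Huang, Sellke and Sun \cite{HSS} characterize the power of Lipschitz algorithms for the Gaussian perceptron by another control problem, and announce asymptotics in a companion paper. Zhang and Sun \cite{ZS} evaluate that threshold at $\kappa=0$. Like us, they use budgets on terminal time intervals and steps that match finitely many tests. These works concern the search for one solution. Barbier \cite{Bar} studies paths of solutions by methods of statistical physics.

Correcting an initial signing by few flips appears in \cite{KL}, and our last stage uses an exponential potential in the manner of \cite{BS}. Our connectivity argument is a one-flip version of the tree interpolation in \cite{ALS22}. The stack was suggested by monotonicity arguments in graph searching \cite{BiS}.

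\section{Results}
\begin{defn}[Cluster]
A cluster is a connected component of the subgraph of the hypercube induced by the solutions. Distances and diameters refer to the Hamming metric.
\end{defn}

\begin{defn}[Control constant]
Let $\pi(dz)=e^z\,dz$ on $\bR$. Write $\bE$ for integration over $z\sim\pi$ and an independent standard Brownian motion $B$, and $\|\cdot\|$ for the associated $L^2$ norm. A \emph{control} on $[0,T]$ is a process $b$, progressively measurable with respect to $(z,B)$, with $\bE\int_0^Tb_t^2\,dt<\infty$. Put
\[
Z_t=z+t/2+B_t+\int_0^tb_s\,ds.
\]
The \emph{power} of $b$ is $\operatorname{ess\,sup}_t\bE b_t^2$, and $b$ is \emph{successful} if $Z_T\ge0$ almost everywhere. Let $\cE$ be the infimum of the powers of successful controls, over all $T$, and set
\[
\alpha_w(\kappa):=\frac{\log|\kappa|}{\cE\,\kappa^2\,p_\kappa}.
\]
\end{defn}

\begin{lem}\label{l:const}
We have $1/32\le\cE\le1$.
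\end{lem}

In the three theorems below, $\veps\in(0,1)$ is arbitrary and $\kappa_0,C$ depend only on $\veps$. We assume $\kappa\ge\kappa_0$ in the SBP and $\kappa\le-\kappa_0$ in the ABP. Both $\kappa$ and $\alpha$ stay fixed as $n\to\infty$.

\begin{thm}\label{t:web}
Let $0<\alpha\le(1-\veps)\alpha_w(\kappa)$. With high probability there is a cluster $\cW$ within distance $Cn/\kappa^2$ of all but $o(2^n)$ points of the hypercube, and:\\
1. In the SBP model, $\cW$ has diameter $n$.\\
2. In the ABP model, $\cW$ has diameter at least $(1-C/\kappa^2)n$.
\end{thm}

\begin{thm}\label{t:algo}
Let $0<\alpha\le(1-\veps)\alpha_w(\kappa)$. In both models, a randomized polynomial time algorithm outputs a point of $\cW$ with high probability.
\end{thm}

The next theorem shows that this range of densities is optimal.

\begin{thm}\label{t:upper}
Let $\alpha\ge(1+\veps)\alpha_w(\kappa)$. In both models, with high probability every cluster has diameter at most
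\[
\frac{Cn}{\kappa^2p_\kappa\alpha}\le\frac{Cn}{\log|\kappa|}.
\]
\end{thm}

Hence, for every fixed $\theta\in(0,1)$, clusters of diameter $\theta n$ have the same threshold $(1+o(1))\alpha_w(\kappa)$. This answers the first part of Question 1 of \cite{ALS22} at large margin, and gives an asymptotic form of the discontinuity in their Question 3.

\subsection{Open problems}
Our results are asymptotic in $\kappa$, and we prove no hardness of search above $\alpha_w$.
\begin{ques}
What is the threshold at a fixed margin, and is the largest diameter discontinuous there? Does $\cE$ have a closed form?
\end{ques}
\begin{ques}
Can an efficient algorithm find any solution at density $(1+\veps)\alpha_w(\kappa)$?
\end{ques}
The uniqueness of the wide web, Question 2 of \cite{ALS22}, also remains open.

\section{Steering Algorithm}
\subsection{Notations}
For a large parameter $h$, equal or very close to $|\kappa|$, put
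\[
N=\frac{n}{4h^2},\qquad\Delta=\frac1N,\qquad L=\log\frac nN=\log(4h^2),\qquad p=p_h,\qquad\nu=mp.
\]
When $h=|\kappa|$, the density $\alpha_w$ corresponds to $\nu=(1+o(1))2NL/\cE$. The \emph{slack} of a row $g$ at $X$ is
\[
z_g(X)=h^2+h\langle g,X\rangle/\sn\ \text{ in the ABP},\qquad z_g(X)=h^2-h|\langle g,X\rangle|/\sn\ \text{ in the SBP}.
\]
We write $X^S$ for $X$ with the coordinates in $S$ flipped, $|\cdot|$ for the Euclidean norm, and $z_\pm=\max(\pm z,0)$. Expanding $(1+N/n)^n$ gives
\begin{equation}\label{e:count}
\sum_{j\le tN}\binom nj\le\exp(tNL+N).
\end{equation}
Constants are chosen first, then $h$ is taken large, and then $n\to\infty$. Implied constants do not depend on $h$, except in error terms written as powers of $n$ or $\log n$.

\subsection{Parameters}
Assume $\alpha\le(1-\veps)\alpha_w(\kappa)$. Let $\delta=\veps/4$ and choose $h\ge|\kappa|-1$ with $\delta\le h(|\kappa|-h)\le2\delta$. A point whose slacks are all at least $-\delta$ is then a solution, and $p\le(1+o(1))e^{2\delta}p_\kappa$. So there are constants $\cE<\beta_1<\beta_2<\beta_3$ with $\nu\le2NL/\beta_3$. Adding rows only shrinks the solution set. We may therefore append independent rows and assume $m=\lfloor2NL/(\beta_3p)\rfloor$.

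Set $\lambda_0=(88/\delta)^2$. The following discrete control is constructed in Section \ref{s:control}.

\begin{lem}\label{l:disc}
There are $J\in\mathbb N$, $\tau>0$ and compactly supported, piecewise polynomial $C^5$ functions $a_1,\dots,a_J$ with the following property. Let $T=J\tau$ and
\[
b_j(z,W)=\frac{z_-}{T}+a_j(z,W_1,\dots,W_{j-1}),\qquad Z(z,W)=z+\sum_{j=1}^J\big(W_j+\tau b_j(z,W)\big).
\]
If $W_1,\dots,W_J$ are independent $\mathcal N(0,\tau)$ variables, then
\[
\int\E\,b_j^2\;e^{z-T/2}\,dz<\beta_1\quad(1\le j\le J),\qquad\int\E\,e^{-\lambda_0Z}\;e^{z-T/2}\,dz<2.
\]
\end{lem}

Note that $Z=z_++\sum_jW_j+O(1)$. We can thus fix $R$ such that all $a_j$ vanish for $z\ge R$, and
\begin{equation}\label{e:tail}
e^{-\lambda_0Z}\le\tfrac18e^{-3\lambda_0^2T}e^{-2z_+}\cosh\Big(2\lambda_0\sum_jW_j\Big)\qquad\text{if }z\ge R\text{ or }\Big|\sum_jW_j\Big|\ge R.
\end{equation}
Take a smooth $\chi:\bR\to[0,1]$ equal to $1$ on $(-\infty,R]$ and to $0$ on $[R+1,\infty)$, and define
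\[
f_0=\chi(z)\,\chi\Big(\Big|\sum_jW_j\Big|\Big)e^{-\lambda_0Z},\qquad f_j=b_j^2\quad(1\le j\le J).
\]
The $W$-derivatives of these functions of orders one to four are bounded and vanish for $z\ge R+1$.

\subsection{The algorithm}
The algorithm starts from a point $X$ and flips distinct coordinates, one per step. Stage 1 has $J$ rounds of $q=\lceil\tau N\rceil$ steps. Stage 2 has $\lfloor(\lambda_0^{-2}-\log^{-4}n)N\rfloor$ steps. Let $K\le(T+1)N$ be the total number of steps.

Let $g_i\in\{\pm1\}^m$ be the $i$-th column of $G$ multiplied by $-X_i$. After $k$ steps, let $S$ be the set of flipped coordinates and $\bar g$ the average of $g_i$ over $i\notin S$. The \emph{state} is
\[
x=\frac h{\sn}GX+\sqrt\Delta\Big(\sum_{i\in S}g_i+(K-k)\bar g\Big).
\]
This is the mean final value of $hGX^S/\sn$ if the remaining flips were made at random. It starts at $x^0=(1-2K/n)hGX/\sn$ and equals $hGX^S/\sn$ when $k=K$.

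At each step we prescribe a drift $b$ and vectors $u,v_0,\dots,v_J$ in $\bR^m$. A direct computation shows that flipping $i$ changes the state by
\begin{equation}\label{e:step}
\Delta b+\theta_k\sqrt\Delta\,\xi,\qquad\text{where}\quad\theta_k=\frac{n-K}{n-k-1},\quad\mu=\frac{\sqrt\Delta}{\theta_k}\,b,\quad\xi=g_i-\bar g-\mu.
\end{equation}
We call $i\notin S$ \emph{admissible} if
\begin{equation}\label{e:adm}
\langle u,\xi\rangle\le n^{1/4},\qquad|\langle v_j,\xi\rangle|\le2C_0|v_j|+1\quad(0\le j\le J),
\end{equation}
where $C_0$ is the constant of Lemma \ref{l:supply} for $\ell=2J+3$. The algorithm flips any admissible coordinate. The vectors are as follows.

\begin{itemize}
\item \emph{Stage 1.} Let $s_r=1$ in the ABP, and in the SBP choose $s_r=\pm1$ with $s_rx^0_r\le0$. Put $z_r=h^2+s_rx_r^0$. Let $Y\in\bR^m$ be the sum of the terms $\theta_k\sqrt\Delta\,\xi$ so far, and let $W_{r,l}$ be $s_r$ times the part of $Y_r$ that comes from round $l$. Let $f_j^k(z,W)$ be the mean of $f_j(z,W+W')$, where the $W'_l$ are independent centered Gaussians with variance $\Delta$ times the number of steps of round $l$ still to come. In round $l$ we use
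\[
b_r=\frac{\tau}{q\Delta}\,s_r\,b_l(z_r,W_r),\qquad u_r=e^{-2(z_r)_+}\sinh(2\lambda_0Y_r),\qquad v_{j,r}=s_r\,\partial_{W_l}f_j^k(z_r,W_r).
\]
\item \emph{Stage 2.} Let $t$ be $\Delta$ times the number of steps made in this stage. Define
\begin{gather*}
\lambda=(\lambda_0^{-2}-t)^{-1/2},\qquad\eta=44\big(\lambda_0^{-1/2}-\lambda^{-1/2}\big)\le\delta/2,\\
y_1=-\lambda(h^2+x+\eta),\qquad y_2=-\lambda(h^2-x+\eta),\qquad\phi(t,x)=e^{y_1}+e^{y_2}.
\end{gather*}
We use, entrywise, $b=\big((y_1)_+^3-(y_2)_+^3\big)/400$, $u=\partial_x\phi$ and $v_j=0$. In the ABP all terms containing $y_2$ are omitted.
\end{itemize}

\section{Proof of Theorem \ref{t:web} and Theorem \ref{t:algo}}
\subsection{Cluster of large diameter}
A \emph{run} of length $k$ is a sequence $(X;i_1,\dots,i_k)$ in which each index is admissible at its step. It is \emph{complete} if $k=K$. Two runs of equal length are \emph{adjacent} if they differ only in one coordinate of $X$ or only in one index. We call $X$ \emph{typical} if $|GX|_\infty\le\sn\log n$ and
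\[
\frac1\nu\sum_re^{-2(z_r)_+}\le3,\qquad\frac1\nu\sum_rf_0^0(z_r,0)\le2,\qquad\frac1\nu\sum_rf_j^0(z_r,0)\le\beta_1\quad(1\le j\le J).
\]

\begin{lem}\label{l:run}
Along every run from a typical point, $|b|^2\le\beta_2\nu$ and $|b|_\infty\le\log^4n$. If the run is complete, all slacks at its endpoint are at least $-2\delta/3$. Two adjacent runs from typical points satisfy
\begin{equation}\label{e:stable}
|b_r-b'_r|\le n^{-2/5},\qquad|u_r-u'_r|\le n^{-2/5}(1+|u_r|)\qquad\text{for all }r.
\end{equation}
\end{lem}

We call $X$ \emph{regular} if it is typical and has the following property. For any incomplete run from $X$, and any equal or adjacent run from a typical point, some coordinate is admissible for both, even after $1$ is subtracted from the right sides of \eqref{e:adm}.

\begin{lem}\label{l:regular}
Each fixed $X$ is regular with probability $1-O(n^{-2})$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{t:web} and \ref{t:algo}]
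Let $\cR$ be the set of points joined to $\mathbf 1=(1,\dots,1)$ by a path of regular points. Lemma \ref{l:regular}, applied along a shortest path, gives $\bP(X\notin\cR)=O(1/n)$ for each $X$. So with high probability $\pm\mathbf1\in\cR$ and $|\cR|=(1-o(1))2^n$.

We claim that the runs of length $k$ starting in $\cR$ form a connected graph. This is clear for $k=0$. Every incomplete run has an extension, any two extensions of one run are adjacent, and two adjacent runs have adjacent extensions by regularity. The claim follows by induction.

The endpoints of adjacent complete runs are at distance at most two. By Lemma \ref{l:run}, these endpoints and all their neighbors are solutions. Hence all the endpoints lie in one cluster $\cW$. Every point of $\cR$ is within distance $K=O(n/\kappa^2)$ of $\cW$, so its diameter is at least $n-2K$.

In the SBP, replacing $X$ by $-X$ and keeping the indices negates $x,b,u,v_j$ and $\xi$, which preserves \eqref{e:adm}. Thus $\cW$ contains two antipodal points.

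Finally, start the algorithm from $\mathbf1$. The quantities in \eqref{e:adm} involve only fixed explicit functions and Gaussian integrals of fixed dimension. They can be computed to accuracy $1/10$ in polynomial time, which by regularity is enough to find an admissible coordinate at each step.
\end{proof}

\subsection{Proofs of Lemmas}
\begin{proof}[Proof of Lemma \ref{l:run}]
We have $|\bar g|_\infty\le(\sn\log n+K)/(n-K)=O(h^{-2})$. Therefore $\theta_k^2\xi_r^2=1+O(h^{-2})$ as long as $|b|_\infty\le\log^4n$. This bound on $b$ holds throughout Stage 1, because $|z_r|=O(\log n)$.

\emph{Stage 1.} Let $\Psi_1=\nu^{-1}\sum_re^{-2(z_r)_+}\cosh(2\lambda_0Y_r)$. By Taylor's formula and \eqref{e:adm}, one step increases $\Psi_1$ by at most $3\lambda_0^2\Delta\Psi_1+O(n^{-5/4})$. Hence $\Psi_1\le4e^{3\lambda_0^2T}$ throughout the stage.

At most $3e^{2R+2}\nu$ rows have $z_r\le R+1$, so $|v_j|=O(\sqrt\nu)$. By Taylor's formula and the heat equation, a step of round $l$ changes $\nu^{-1}\sum_rf_j^k(z_r,W_r)$ by
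\[
\frac{\theta_k\sqrt\Delta}{\nu}\langle v_j,\xi\rangle+\frac{\Delta}{2\nu}\sum_r\partial^2_{W_l}f_j^k(z_r,W_r)\,(\theta_k^2\xi_r^2-1)+O(n^{-3/2})=O\Big(\frac{\Delta}{\sqrt L}\Big).
\]
Here we used that $\nu\Delta$ has order $L$. The total change over the stage is $O(L^{-1/2})$. During round $j$ we have $f_j^k=b_j^2$, and so $|b|^2\le\beta_2\nu$.

At the end of the stage, $h^2+s_rx_r=Z(z_r,W_r)$ and $\nu^{-1}\sum_rf_0(z_r,W_r)\le3$. With \eqref{e:tail} this gives $\nu^{-1}\sum_re^{-\lambda_0(h^2+s_rx_r)}\le7/2$. In the SBP we also have $z_r\le h^2$, hence $h^2-s_rx_r\ge h^2-|Y_r|-O(1)$ and
\[
\nu^{-1}\sum_re^{-\lambda_0(h^2-s_rx_r)}=O(e^{-h^2})\,\Psi_1\le1/2.
\]

\emph{Stage 2.} Let $\Psi_2=\nu^{-1}\sum_r\phi(t,x_r)$. We have just shown that $\Psi_2\le4$ at $t=0$. As long as $\Psi_2\le5$, all $y_i$ are at most $\log(5\nu)$, so $|b|_\infty\le\log^4n$. Since $y_+^6\le720e^y$, we also have $|b|^2\le3600\nu/400^2\le\beta_2\nu$ by Lemma \ref{l:const}.

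Note that $\dot\lambda=\lambda^3/2$ and $\dot\eta=11\lambda^{3/2}$. If one of $y_1,y_2$ is positive, the other is below $-1$. Therefore
\[
\partial_t\phi+b\,\partial_x\phi+\partial_x^2\phi\le\lambda\sum_ie^{y_i}\Big(\frac{\lambda y_i}{2}-\frac{(y_i)_+^3}{800}+\lambda-11\lambda^{3/2}\Big)\le0,
\]
because $\lambda y/2-y_+^3/800\le10\lambda^{3/2}$. As $\lambda\le\log^2n$, the derivatives in the Taylor remainder are bounded by a power of $\log n$ times $1+\phi$. By \eqref{e:step} and \eqref{e:adm}, a step thus increases $\Psi_2$ by at most $O(n^{-5/4})$. So $\Psi_2\le5$ holds to the end. At that time $\lambda=(1-o(1))\log^2n$, and every slack is at least $-\eta-\log(5\nu)/\lambda\ge-2\delta/3$.

\emph{Adjacent runs.} We can write $x=hG\hat X/\sn$, where $\hat X_i=-X_i$ on $S$ and $\hat X_i=(1-2\frac{K-k}{n-k})X_i$ elsewhere. For adjacent runs the vectors $\hat X$ differ in at most two coordinates, so $|x-x'|_\infty\le2\sqrt\Delta$ at all times. The functions $b_l$ are Lipschitz, and $s_r=s_r'$ on every row that receives a drift in Stage 1. By induction on the rounds, the entries of $b$ and $Y$ differ by $O(n^{-1/2})$ in that stage. In Stage 2 the $y_i$ differ by $O(n^{-1/2}\log^2n)$. The formulas for $b$ and $u$ now give \eqref{e:stable}.
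\end{proof}

The next lemma supplies columns with a prescribed tilt.

\begin{lem}\label{l:supply}
There is an absolute $c_0>0$, and for each $\ell$ a constant $C_0\ge1$, such that the following holds for fixed $\zeta<1$ and large $h$. Fix $X$ and a set $S$ with $|S|\le n/10$, and condition on $GX$ and the columns in $S$. Let $\bar g$ be the average of $g_i$ over $i\notin S$, and let $\mu,u_0,\dots,u_\ell$ be vectors determined by the conditioning. Suppose that $|\bar g|_\infty\le1/L$, $|\mu|_\infty\le n^{-1/4}$ and $|\mu|^2\le2\zeta L$. Then with conditional probability at least $1-\exp(-NL^2)$ there is $i\notin S$ for which $\xi=g_i-\bar g-\mu$ satisfies
\begin{equation}\label{e:good}
\langle u_0,\xi\rangle\le-c_0|u_0|,\qquad|\langle u_j,\xi\rangle|\le C_0|u_j|\quad(1\le j\le\ell).
\end{equation}
\end{lem}
\begin{proof}
We may take the $u_j$ to be unit vectors. Reveal $\lfloor n/2\rfloor$ columns outside $S$ one at a time. Given the past, the next column has the product law $P$ whose mean $\bar g'$ is the average of the unrevealed columns. For a unit vector $v$, the process $\langle v,\bar g'\rangle$ is a martingale whose increments are subgaussian with parameter $3/n$. It stays within $1/L$ of $\langle v,\bar g\rangle$ except with probability $2\exp(-n/(9L^2))$. We apply this to all $u_j$ and all coordinate vectors, and consider a step at which these bounds hold.

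Let $Q$ be the product law on $\{\pm1\}^m$ with mean $\bar g'+\mu$, and put $\xi'=g-\bar g'-\mu$. Under $Q$, each $\langle u_j,\xi'\rangle$ is centered, with variance in $[1/2,1]$ and bounded fourth moment. The Paley--Zygmund inequality for its negative part gives $Q(\langle u_0,\xi'\rangle\le-2c_0)\ge3c_0$ for an absolute $c_0$. By Chebyshev's inequality, $\max_j|\langle u_j,\xi'\rangle|\le C_0-1$ with $Q$-probability at least $1-c_0$ if $C_0$ is large. These two events imply \eqref{e:good}.

Under $Q$, the variable $\log(dQ/dP)$ has mean $(1+O(1/L))|\mu|^2/2$ and variance at most $2|\mu|^2$. It is thus at most $\zeta L+O(\sqrt L)$ with probability at least $1-c_0$. So the next column satisfies \eqref{e:good} with $P$-probability at least
\[
c_0\exp\big(-\zeta L-O(\sqrt L)\big)\ge L^3N/n.
\]
The total failure probability is at most $\exp(-NL^3/3)+2(m+\ell+1)\exp(-n/(9L^2))$. Since $n=Ne^L$, this is less than $\exp(-NL^2)$.
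\end{proof}

\begin{proof}[Proof of Lemma \ref{l:regular}]
Let $T'=T+\lambda_0^{-2}$ and $\varrho=1-T'/(2h^2)$. As $n\to\infty$, $x_r^0$ converges to $\mathcal N(0,h^2\varrho^2)$ with all moments. The limiting density of $z_r$, divided by $p$, is at most $2e^z$ and tends to $e^{z-T'/2}$ as $h\to\infty$. By Lemma \ref{l:disc}, the averages in the definition of a typical point have means strictly below their bounds. The rows are independent, so a fourth moment estimate and Hoeffding's inequality show that $X$ is typical with probability $1-O(n^{-2})$.

The vectors $b,u,v_j$ depend on a run only through its starting point and the \emph{sets} flipped in each round and in Stage 2. Describe a pair of equal or adjacent runs, the first starting at $X$, by these sets for the first run and by the difference between the two. By \eqref{e:count} there are $\exp(O(NL))$ descriptions.

Fix a description and let $S$ be the set of at most $K+1$ coordinates that it involves. The vectors of both runs are functions of $GX$ and the columns in $S$. Apply Lemma \ref{l:supply} with the vector $\mu$ of the first run, with $u_0=u$, and with $u'-u$ and all $v_j,v_j'$ as the other vectors. If the description comes from actual runs from typical points, Lemma \ref{l:run} gives the hypotheses with any fixed $\zeta\in(\beta_2/\beta_3,1)$. By a union bound, outside an event of exponentially small probability, every such pair has a coordinate satisfying \eqref{e:good}.

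For this coordinate, the vector $\xi$ of either run in \eqref{e:step} is within Euclidean distance $O(n^{-2/5})$ of the one in \eqref{e:good}. Indeed, the averages $\bar g$ differ by $O(1/n)$ in each entry, and the drifts satisfy \eqref{e:stable}. This gives the inequalities for $v_j$ and $v_j'$ with the required room. Also $|u-u'|\le n^{-2/5}(|u|+\sqrt m)$. For both runs, the first inner product in \eqref{e:adm} is therefore at most
\[
-c_0|u|+O(n^{-2/5})\,(|u|+\sqrt m)\le O(n^{1/10}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:upper}}\label{s:upper}
From now on $h=|\kappa|$, and the parameters of the algorithm are discarded. As $\alpha\ge(1+\veps)\alpha_w$, there are constants $0<\beta_0<\beta<\beta'<\cE$ with $\nu\ge2NL/\beta_0$. Put $\gamma=(\beta'-\beta)/8$. We may assume $\nu\le n$, since otherwise the expected number of solutions tends to zero.

\subsection{Tests}
The absence of successful controls of power below $\cE$ has the following dual form, proved in Section \ref{s:control}. Given $\tau$ and $T$, a \emph{grid} is a sequence $t_0<\dots<t_k=T$ with $0\le t_0\le\tau$, with $k\le3T/\tau$, and with all gaps $\tau_j=t_j-t_{j-1}$ at most $\tau$.

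\begin{lem}\label{l:dual}
There is $\tau\in(0,1/2)$ such that, for arbitrarily large $T$, some $\Lambda=\Lambda(T)$ has the following property. Every grid admits weights $1/\Lambda\le w_1\le\dots\le w_k$ and $\Lambda$-Lipschitz functions $U_0,\dots,U_k:\bR\to[0,\Lambda]$ such that
\begin{itemize}
\item[(i)] every $U_j$ vanishes on $[3T,\infty)$, and $U_k$ vanishes on $[0,\infty)$;
\item[(ii)] $\E\exp\big([U_{j-1}(z)-U_j(z+\tau_j/2+B_{\tau_j})]/w_j\big)\le1$ for all $z$ and $j$;
\item[(iii)] $\int U_0\,d\pi\ge\gamma+\sum_jw_j(\beta\tau_j/2+T^{-2})$;
\item[(iv)] $\int U_0^2\,d\pi\le e^{-T/5}$.
\end{itemize}
\end{lem}

Fix such a $T$, sufficiently large in terms of $\veps$. Let $\cF$ consist of the functions $U_{j-1}/w_j$, $-U_j/w_j$ and $-T^2U_0/\gamma$, over all grids for which every $\tau_jN$ is an integer. Then $|\cF|=n^{O(1)}$.

\begin{defn}[Test]
A test based at $X$ is a function of a row $g$ of the form
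\[
\Gamma(g)=\sum_{l=1}^qF_l\big(z_g(X^{Q_l})\big),\qquad F_l\in\cF,\quad q\le2T^4,\quad\Big|\bigcup_lQ_l\Big|\le(T^2+1)N.
\]
The $X^{Q_l}$ are its \emph{points}. With independent $Y_i\sim\mathcal N(\Delta/2,\Delta)$, its \emph{mass} is
\[
M(\Gamma)=\int\E\Big[\exp\Big(\sum_lF_l\Big(z+\sum_{i\in Q_l}Y_i\Big)\Big)-1\Big]\pi(dz).
\]
\end{defn}

Choosing first $\bigcup_lQ_l$ and then its subsets, we see from \eqref{e:count} that the number of tests based at $X$ is at most
\begin{equation}\label{e:tests}
\exp\big((T^2+1)NL+O_T(N)\big).
\end{equation}

\begin{lem}\label{l:row}
Let $g$ be uniform on $\{\pm1\}^n$. For large $h$ and $n$:\\
1. Every test satisfies $\E[e^{\Gamma(g)}-1]\le p\,(M(\Gamma)+1)$.\\
2. If $X,X'$ are at distance $tN\le n/2$, then $\bP\big(z_g(X)\le3T,\ z_g(X')\le3T\big)\le5p\,e^{3T-t/10}$.
\end{lem}
\begin{proof}
For fixed $h$, the central limit theorem lets us replace $g$ by a standard Gaussian vector, with an error that tends to zero uniformly as $n\to\infty$. In the first part this uses that $e^\Gamma$ is a uniformly bounded and Lipschitz function of boundedly many linear forms.

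1. The slack $z=z_g(X)$ has density $(1+o(1))p\exp(z-z^2/(2h^2))$ on its range, where $o(1)$ refers to $h\to\infty$. Condition on $z$, and in the SBP assume by symmetry that $\langle g,X\rangle<0$. By Gaussian conditioning, jointly over all $Q$,
\[
h^2+\frac{h\langle g,X^Q\rangle}{\sn}\overset d=z+\sum_{i\in Q}Y_i+\frac{|Q|}{2hN}\Big(\omega-\frac zh\Big),
\]
where $\omega$ is a standard Gaussian correlated with the $Y_i$. For bounded $z$ the last term tends to zero in probability, and the left side equals $z_g(X^Q)$ with probability tending to one. For large positive $z$, the probability that some point of the test has slack at most $3T$ is $O(e^{-cz^2})$, uniformly in large $h$. Since $e^\Gamma$ is bounded, dominated convergence gives $p^{-1}\E[e^\Gamma-1]-M(\Gamma)\to0$, uniformly over tests.

2. Let $a=h-3T/h$ and $\sigma^2=1-t/(4h^2)$. In the ABP the event forces $\langle g,X+X'\rangle/(2\sn)\le-a$. This has probability
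\[
\Phi(-a/\sigma)\le\Phi(-a)\,e^{-a^2(\sigma^{-2}-1)/2}\le2\Phi(-h)\,e^{3T-t/10}.
\]
In the SBP, one of $\langle g,X\pm X'\rangle/(2\sn)$ has absolute value at least $a$, and both have variance at most $\sigma^2$. The probability is then at most $4\Phi(-a/\sigma)\le4pe^{3T-t/10}$.
\end{proof}

\subsection{A test along every path}
The following lemma is deterministic, and it does not involve the length of the path.

\begin{lem}\label{l:stack}
Let $\cI\subseteq\{1,\dots,m\}$ be arbitrary. Suppose that a path of solutions starts at $X$ and reaches distance at least $T^2N$ from $X$. Then there is a test $\Gamma$ based at $X$, with all its points within distance $TN$ of the path, such that
\begin{equation}\label{e:gain}
\frac1\nu\sum_{r\in\cI}\Gamma(G_r)\ge M(\Gamma)+\frac\beta2T^2-T.
\end{equation}
\end{lem}
\begin{proof}
Write $F[Q]=\nu^{-1}\sum_{r\in\cI}F(z_{G_r}(X^Q))$, and write the points of the path as $X^S$. Stop the path when $|S|$ first reaches $T^2N$, and keep the part starting at the last earlier time with $|S|=\lceil TN\rceil$. On this part $|S|\ge TN$.

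An \emph{item} is a tuple $(D,P,F,F')$. Here $D$ is a set of at most $\tau N$ coordinates, called its block, and $P$ is a set of coordinates. The functions $F,F'$ are both zero or both in $\cF$, and
\begin{equation}\label{e:item}
\E\exp\big(F(z)+F'(z+t/2+B_t)\big)\le1\qquad\text{for all }z,\text{ where }t=|D|/N.
\end{equation}
The \emph{score} of the item is $F[P]+F'[P\cup D]$, and its \emph{price} is $\beta|D|/(2N)+T^{-2}$. A \emph{stack} is a sequence of items with disjoint blocks, in which each $P$ lies in the union of the earlier blocks. We follow the path and maintain a stack such that:
\begin{itemize}
\item[(a)] the blocks cover the current set $S$;
\item[(b)] on every initial segment, the total score is at least the total price minus $T$;
\item[(c)] for each item with nonzero functions, $X^P$ and $X^{P\cup D}$ are within distance $TN$ of the path.
\end{itemize}
To begin, split $S$ into at most $3T/\tau$ blocks with zero functions. The total price is at most $T$, so (b) holds.

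The stack needs to change only when $S$ gains a coordinate $i$ outside all the blocks. In that case, list the intersections of the blocks with $S$ in order, followed by $\{i\}$. Starting from the end, merge consecutive sets of this list greedily into maximal groups of size at most $\tau N$. Keep as many final groups as possible subject to a total size of at most $TN$, and call them $E_1,\dots,E_k$ in stack order. Put
\[
Q_j=S\setminus(E_{j+1}\cup\dots\cup E_k),\qquad t_j=T-|S\setminus Q_j|/N\qquad(0\le j\le k).
\]
Two consecutive groups have total size above $\tau N$, and $|S|\ge TN$. Hence $(t_j)$ is a grid. Take its $w_j$ and $U_j$ from Lemma \ref{l:dual}. There are two cases.

\emph{Case 1: $U_0[Q_0]<\int U_0\,d\pi-\gamma$.} We stop and take $\Gamma(g)=-T^2U_0(z_g(X^{Q_0}))/\gamma$. The measure $\pi$ is invariant for Brownian motion with drift $1/2$, and $e^{-y}-1\le-y+y^2/2$ for $y\ge0$. So (iv) gives $M(\Gamma)\le1-T^2\gamma^{-1}\int U_0\,d\pi$, and \eqref{e:gain} follows.

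\emph{Case 2: $U_0[Q_0]\ge\int U_0\,d\pi-\gamma$.} By (ii), the tuples $(E_j,Q_{j-1},U_{j-1}/w_j,-U_j/w_j)$ are items. Let $d_j$ be the score minus the price of the $j$-th. As $X^S$ is a solution, $U_k[Q_k]=0$. Telescoping and using (iii), we get, with $w_0=0$,
\[
0\le\sum_jw_jd_j=\sum_j(w_j-w_{j-1})(d_j+\dots+d_k).
\]
Choose $j$ to maximize $d_j+\dots+d_k$. The weights are nondecreasing, so the maximum is nonnegative. By maximality, $d_j+\dots+d_l\ge0$ for every $l\ge j$.

Now delete the old items whose intersections with $S$ were merged into $E_j,\dots,E_k$, and append the new items $j,\dots,k$. The remaining old items form an initial segment. Their blocks cover $Q_{j-1}$ and are disjoint from $E_j,\dots,E_k$. We thus obtain a stack satisfying (a), (b) and (c).

If Case 1 never occurs, the final stack has price at least $\beta T^2/2$, by (a). Take its shortest initial segment with at least this price. That price is at most $\beta(T^2+1)/2$, so the segment has at most $T^4$ items, and its blocks contain at most $(T^2+1)N$ coordinates. Summing $F(z_g(X^P))+F'(z_g(X^{P\cup D}))$ over its items with nonzero functions gives a test $\Gamma$. Revealing the $Y_i$ block by block and using \eqref{e:item}, we find $M(\Gamma)\le0$. Then (b) gives \eqref{e:gain}.
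\end{proof}

\subsection{Chaining the tests}
A single test cannot pay for the $2^n$ starting points, so we combine $H=\lceil n/\nu\rceil$ of them.

\begin{proof}[Proof of Theorem \ref{t:upper}]
Suppose that a path of solutions has endpoints at distance at least $3HT^2N$. Let $v(i)$ be the exponent of $2$ in $i$, and put $R_i=40T+40v(i)$. Note that $\sum_{j\le i}v(j)\le i$.

We construct tests $\Gamma_1,\dots,\Gamma_H$ with bases $X_1,\dots,X_H$ on the path. Let $\cP_i$ consist of $X_i$ and the points of $\Gamma_i$. Call a row \emph{$i$-active} if its slack is at most $3T$ at some point of $\cP_i$. The test $\Gamma_i$ vanishes on all other rows.

Let $X_1$ be the start of the path. For $i\ge2$, let $X_i$ be the last point of the path within distance $R_iN$ of $\cP_1\cup\dots\cup\cP_{i-1}$. Obtain $\Gamma_i$ by applying Lemma \ref{l:stack} to the path from $X_i$ onward, with $\cI$ the set of rows that are not $j$-active for any $j<i$. By induction, $X_i$ and then $\cP_i$ lie within distance
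\[
\sum_{j\le i}(R_j+T^2+1)N\le2iT^2N
\]
of $X_1$. So the rest of the path does reach distance $T^2N$ from $X_i$. Moreover, all distances between our points are at most $4HT^2N=O(n/L)\le n/2$.

For $j<l\le i$, the path from $X_i$ onward stays at distance at least $R_lN-1$ from $\cP_j$. Some such $l$ has $v(l)\ge\lfloor\log_2(i-j)\rfloor$. Hence
\begin{equation}\label{e:sep}
\operatorname{dist}(\cP_j,\cP_i)\ge\big(38T+40\lfloor\log_2(i-j)\rfloor\big)N.
\end{equation}
Define $\Gamma(g)=\sum_i\Gamma_i(g)\,\mathbf 1\{g\text{ is not $j$-active for any }j<i\}$. Adding the inequalities \eqref{e:gain} gives
\begin{equation}\label{e:total}
\sum_{r=1}^m\Gamma(G_r)\ge\nu\sum_{i=1}^H\Big(M(\Gamma_i)+\frac\beta2T^2-T\Big).
\end{equation}

Now fix a deterministic sequence of tests with all the geometric properties above, and let $g$ be a random row. By \eqref{e:sep} and Lemma \ref{l:row}, the probability that $g$ is $i$-active and also $j$-active for some $j<i$ is at most
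\[
(3T^4)^2\cdot5p\,e^{-4T/5}\sum_{s\ge0}2^se^{-4s}\le p.
\]
At most one term of $\Gamma(g)$ is nonzero, and $e^{\Gamma_i}-1\ge-1$. Therefore
\[
\E e^{\Gamma(g)}\le1+\sum_i\big(\E[e^{\Gamma_i(g)}-1]+p\big)\le\exp\Big(p\sum_i(M(\Gamma_i)+2)\Big).
\]
By independence of the rows, \eqref{e:total} has probability at most $\exp(-H\nu(\beta T^2/2-T-2))$.

Each base after the first lies within distance $R_iN$ of an earlier point. By \eqref{e:count} and \eqref{e:tests}, for large $h$ the number of sequences is at most
\[
2^n\exp\big(H(T^2+42T)NL\big)\le2^n\exp\big(H\nu\beta_0(T^2+42T)/2\big).
\]
As $\beta_0<\beta$ and $T$ is large, the path exists with probability at most $2^ne^{-H\nu}\le(2/e)^n$. With high probability every cluster thus has diameter less than $3HT^2N\le6T^2nN/\nu=O(n/(\kappa^2p_\kappa\alpha))$.
\end{proof}

\section{Proofs of the lemmas on the control problem}\label{s:control}
Let $Z^0_t=z+t/2+B_t$ be the uncontrolled process and $P_t$ its semigroup, which preserves $\pi$. The Cameron--Martin formula gives $e^{z/2}P_tf(z)=e^{-t/8}\E[e^{(z+B_t)/2}f(z+B_t)]$. Hence
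\begin{equation}\label{e:gap}
\|P_tf\|_{L^2(\pi)}\le e^{-t/8}\|f\|_{L^2(\pi)}.
\end{equation}

\subsection{Proof of Lemma \ref{l:const}}
Let $\psi(z)=z_-$, so that $\int\psi^2\,d\pi=2$. By \eqref{e:gap}, a successful control of power $\beta$ satisfies
\[
0\le\bE[\psi(Z^0_T)Z_T]=-2+\int_0^T\bE\big[b_t\,P_{T-t}\psi(Z_t^0)\big]dt\le-2+8\sqrt{2\beta}.
\]
Thus $\cE\ge1/32$.

For the upper bound, consider $dY=(\frac12+(e^Y-1)^{-1})dt+dB$. This diffusion stays in $(0,\infty)$ and has the invariant measure $e^y(1-e^{-y})^2dy$, against which $(e^y-1)^{-2}$ has integral $1$. The map $z\mapsto y(z)$ defined by $e^z=2\sinh y-2y$ sends $\pi$ to this measure, and $y(z)-z\in L^2(\pi)$. Start $Y$ at $y(z)$ and put $b_t=(e^{Y_t}-1)^{-1}+(y(z)-z)/T$. Then $Z_T=Y_T>0$, and the power tends to $1$ as $T\to\infty$.\qed

\subsection{Proof of Lemma \ref{l:disc}}
Take a successful control $b$ on some $[0,T_0]$ with power below $\beta_1$. Replacing $b$ by $b_+$, we may assume $b\ge0$. In this proof $z$ denotes the starting point plus $T_0/2$, so it has intensity $e^{z-T_0/2}$. Let $\tau=T_0/(J-1)$, and let $W_j$ be the increments of $B$ over intervals of length $\tau$. Set $A_0=0$ and
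\[
A_j=\E\Big[\int_0^{(j-1)\tau}b_t\,dt\ \Big|\ z,W_1,\dots,W_{J-1}\Big]\ge0\qquad(1\le j\le J).
\]
Then $A_j$ depends only on $z,W_1,\dots,W_{j-1}$, and $b_j=(A_j-A_{j-1})/\tau$ satisfies $\bE b_j^2<\beta_1$. Also $Z\ge(Z^0_{T_0})_++W_J$. So $\bE e^{-\lambda_0Z}\le\frac32e^{\lambda_0^2\tau/2}<2$ for large $J$.

These strict inequalities survive three changes. First, for $|z|>R_1$ replace $A_j$ by $jz_-/J$. This region contributes arbitrarily little when $R_1$ is large. Second, for $|z|\le R_1$ replace $A_j$ by $\min(A_j,R_2)$. This does not increase $|b_j|$, and $\bE e^{-\lambda_0Z}$ converges to its previous value as $R_2\to\infty$. Now $a_j=b_j-z_-/T$ is bounded and vanishes for $|z|>R_1$. Third, approximate $a_j$ boundedly and almost everywhere by functions of the required class supported in $|z|\le R_1+1$, and use dominated convergence. Since $T\ge T_0$, the lemma follows.\qed

\subsection{Proof of Lemma \ref{l:dual}}
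We begin with an explicit control.

\begin{lem}\label{l:basic}
Let $c(z)=C_1e^{-2z}$ for $z\ge1$ and $c(z)=C_1(2-z)^2$ for $z<1$, where $C_1$ is a large constant. For each $z$ there is an adapted $b$ on $[0,1]$ with $\sup_t\E b_t^2\le c(z)$ and $z+B_1+\int_0^1b\ge0$. If $z\ge1$, then $z+B_t+\int_0^tb\ge0$ for all $t\le1$.
\end{lem}
\begin{proof}
For $z\ge1$, solve $dY=3Y^{-1}e^{-Y}dt+dB$ from $z$, and let $b$ be the drift. Then $b^2=9f(Y)$ with $f(y)=y^{-2}e^{-2y}$. The generator applied to $f$ equals $f$ times
\[
2(1+1/y)^2+y^{-2}-6(1+1/y)\,y^{-1}e^{-y},
\]
which is bounded above on $(0,\infty)$. So $Y$ never hits $0$, and $\E f(Y_t)=O(f(z))$ for $t\le1$. For $z<1$, add the constant $1-z$ to the control that starts from $1$.
\end{proof}

Controls of power below $\cE$ fail by an amount that does not depend on the horizon.

\begin{lem}\label{l:robust}
For $0<\beta''<\cE$ there is $\veps_0>0$ such that, for every $T$, every control of power at most $\beta''$ has $\|(Z_T)_-\|\ge\veps_0$.
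\end{lem}
\begin{proof}
Choose $\delta\in(0,1)$ with $e^\delta\beta''<\cE$. We may assume $b\ge0$, so that $Z_T\ge Z_T^0$. Continue the control on $[T,T+s]$, where $s\le\delta^2/4$, by rescaling Lemma \ref{l:basic} so as to end above $-\delta$. Splitting according to whether $Z_T\ge-\delta/2$, we bound the power on this interval by
\[
s^{-1}\,\bE\,c\big((Z_T+\delta)/\sqrt s\big)\le2C_1s^{-1}e^{-\delta/\sqrt s}+C_{s,\delta}\|(Z_T)_-\|^2.
\]
Choose $s$, and then $\veps_0$, such that this is at most $\beta''$ whenever $\|(Z_T)_-\|<\veps_0$. In that case, let the starting point $z$ use the control designed for $z-\delta$. This gives a successful control of power at most $e^\delta\beta''<\cE$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dual}]
Fix $\beta'<\bar\beta<\beta''<\cE$. Take $\veps_0\le1$ from Lemma \ref{l:robust}, put $\sigma=\veps_0/2$, and let $T$ be a large multiple of $\sigma$.

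\emph{Step 1: delaying a control.} We claim that no control satisfies
\begin{equation}\label{e:suffix}
\bE(Z_T)_-^2<\sigma^2,\qquad\bE\int_{T-l\sigma}^Tb_t^2\,dt<\bar\beta\,l\sigma\quad(1\le l\le T/\sigma).
\end{equation}
Given such a control, let $f(s)=\|b_s\|+\sqrt{\beta''}-\sqrt{\bar\beta}$. By the Cauchy--Schwarz inequality, $\int_s^Tf\le\sqrt{\beta''}(T+\sigma-s)$. So the increasing function
\[
\omega(s)=T+\sigma-\frac1{\sqrt{\beta''}}\int_s^Tf
\]
satisfies $\omega(s)\ge s$. Define $\tilde b_{\omega(s)}=b_s/\omega'(s)$, and $\tilde b=0$ before time $\omega(0)$. This process is adapted, has power at most $\beta''$, and satisfies $\int_0^{T+\sigma}\tilde b=\int_0^Tb$. Its restriction to $[0,T]$ changes $Z_T$ by at most $\sigma$ in norm, contradicting Lemma \ref{l:robust}.

\emph{Step 2: duality.} The conditions \eqref{e:suffix} are finitely many convex inequalities in $b$. By the separating hyperplane theorem, a nontrivial nonnegative combination of the differences between their two sides is nonnegative for all $b$. Successful controls exist, so one of the integral conditions has a positive coefficient. We obtain $A\ge0$ and a nondecreasing $w\ge0$, constant between multiples of $\sigma$, with $\int_0^Tw=1$ and
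\[
\inf_b\bE\Big[A(Z_T)_-^2+\frac12\int_0^Tw\,b^2\Big]\ge\frac{\bar\beta}2.
\]
After mixing $w$ with a small multiple of the constant $1/T$, we have $w>0$, and the infimum still exceeds $\beta'/2$. Note that $w\le1/\sigma$.

For $\rho(z)=Az_-^2$ or a truncation $\min(Az_-^2,A')$, define $V_w(T,\cdot)=\rho$. On each interval where $w$ is constant, define recursively
\begin{equation}\label{e:hopf}
V_w(s,z)=-w\log\E\exp\big(-V_w(t,z+(t-s)/2+B_{t-s})/w\big),\qquad s<t.
\end{equation}
This function solves $\partial_tV+\frac12\partial_z^2V+\frac12\partial_zV=(\partial_zV)^2/(2w)$. By It\^o's formula, $V_w(t,z)$ is the minimum of $\E[\rho(Z_T)+\frac12\int_t^Twb^2]$ over controls started from $z$ at time $t$, attained by the feedback $-\partial_zV_w/w$. This is the representation of Bou\'e and Dupuis \cite{BD}.

It follows that $\int V_w(0,\cdot)\,d\pi>\beta'/2$ for $\rho=Az_-^2$. By monotone convergence in \eqref{e:hopf}, the same holds for some truncation $\rho$, which we now fix. It is bounded and Lipschitz, and \eqref{e:hopf} preserves both bounds.

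\emph{Step 3: passing to a grid.} Let $\tau=\gamma\sigma$, which does not depend on $T$. Given a grid, put $w_j=w(t_j)$, and let $\tilde w\ge w$ be equal to $w_j$ on $(t_{j-1},t_j]$. Then $\sum_jw_j\tau_j\le1+\tau/\sigma=1+\gamma$. Define
\[
V_j=V_{\tilde w}(t_j,\cdot),\qquad U_j=(V_j-e^{-3T})_+.
\]
Since $U_j\ge0$ and $U_j\ge V_j-e^{-3T}$, property (ii) follows from \eqref{e:hopf}.

If $t_j\le T-1$, we may wait until time $T-1$ and then use Lemma \ref{l:basic}. This gives $V_j\le P_{T-1-t_j}c$. If $t_j>T-1$, the same lemma gives $V_j(z)\le c(z)$ for $z\ge1$. In both cases $V_j(z)=O(e^{T-2z})$ for $z\ge1$, which proves (i). The bound $V_0\le P_{T-1-t_0}c$ and \eqref{e:gap} give $\int U_0^2\,d\pi=O(e^{-T/4})$, which proves (iv).

Finally, $V_w(0,\cdot)\le P_{t_0}V_0$, so $\int V_0\,d\pi\ge\beta'/2$. Passing from $V_0$ to $U_0$ loses $\int\min(V_0,e^{-3T})\,d\pi=O(e^{-T})\le\gamma$. On the other hand,
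\[
\sum_jw_j\Big(\frac{\beta\tau_j}2+T^{-2}\Big)\le\frac\beta2(1+\gamma)+\frac{3}{\sigma\tau T}\le\frac\beta2+2\gamma.
\]
As $\beta'/2=\beta/2+4\gamma$, this proves (iii).
\end{proof}

\end{document}
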